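\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,bm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}

\title[A short proof of magnetic concentration]{A short proof of concentration for the magnetic nonlinear Schr\"odinger equation with constant electric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhao proved that, for a constant electric potential, the semiclassical magnetic nonlinear Schr\"odinger equation has solutions with peaks at prescribed local extrema or non-degenerate critical points of the squared norm of the magnetic field. We give a short proof of both results by writing each peak in the transversal gauge at its own centre. The proof also removes the restriction $p>\frac32$ from the second result.
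\end{abstract}

\maketitle

\section{Introduction}

This paper concerns standing waves of the magnetic nonlinear Schr\"odinger equation, that is, complex-valued solutions of
\begin{equation}\label{NLSE}
(\I\e\nabla+\bm A(x))^2u+V(x)u-|u|^{p-1}u=0\qquad\text{in }\R^N
\end{equation}
for small $\e>0$. Throughout, $N\ge2$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\geq3$. The magnetic potential $\bm A\in W^{1,\infty}(\R^N,\R^N)$ is smooth. The magnetic field and its Frobenius norm are
\[
\bm B=(B_{jk}),\qquad B_{jk}=\partial_jA_k-\partial_kA_j,\qquad \|\bm B\|_F^2=\sum_{j,k=1}^NB_{jk}^2 .
\]
For $N=2,3$, viewing $\bm B$ as a scalar or a vector only changes this norm by a constant factor.

The variational study of (\ref{NLSE}) goes back to Esteban and Lions \cite{EL}. For $\bm A\equiv0$ and in one dimension, Floer and Weinstein \cite{FW} used a finite dimensional reduction to find solutions concentrating at a non-degenerate critical point of $V$. Concentration in the presence of a magnetic field was obtained by Kurata \cite{Ku} and Cingolani and Secchi \cite{CS}, and with several peaks in \cite{CJS}, among other works. In these results the peaks are located by $V$. Di Cosmo and Van Schaftingen \cite{DV} showed that a field of order $\e^{-1}$ does affect the location. For a weak constant field, Bonheure, Nys and Van Schaftingen \cite{BNV} showed that the ground state energy exceeds its non-magnetic value by a multiple of $\|\bm B\|_F^2$, to leading order.

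The case of a fixed field and a constant electric potential,
\begin{equation}\label{main}
(\I\e\nabla+\bm A(x))^2u+u-|u|^{p-1}u=0\qquad\text{in }\R^N,
\end{equation}
was treated by Wang and Zhao \cite{WZ}. Our purpose is to give a simpler proof of their two theorems. Let $w$ be the positive radial solution of $\Delta w-w+w^p=0$ in $H^1(\R^N)$. The solutions will have the form
\begin{equation}\label{form}
u_\e(x)=\sum_{m=1}^K\left[w\Big(\frac{x-\zeta_m}{\e}\Big)+\e\Psi_m\Big(\frac x\e\Big)\right]\E^{\I\sigma_m+\I\e^{-1}\bm A(\zeta_m)\cdot x}+O(\e^2),
\end{equation}
where $\sigma_m\in[0,2\pi)$ and
\[
\Psi_m(y)=\frac{\I}{2}\sum_{j,k=1}^N\partial_jA_k(\zeta_m)\,z_jz_k\,w(z),\qquad z=y-\frac{\zeta_m}{\e}.
\]
The remainder in (\ref{form}), as a function of $y=x/\e$, is $O(\e^2)$ in both $H^2(\R^N)$ and $L^\infty(\R^N)$. (In \cite{WZ} the phase factor also appears in the definition of $\Psi_m$. It is to be counted once, as in the approximate solution used there.)

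\begin{theorem}\label{t1}
Let $\Omega_1,\dots,\Omega_K$ be disjoint compact regions of $\R^N$, and suppose that
\begin{equation}\label{ext}
\max_{\Omega_m}\|\bm B\|_F>\max_{\partial\Omega_m}\|\bm B\|_F\ \text{ for all }m,\qquad\text{or}\qquad
\min_{\Omega_m}\|\bm B\|_F<\min_{\partial\Omega_m}\|\bm B\|_F\ \text{ for all }m.
\end{equation}
Then for all sufficiently small $\e>0$, problem (\ref{main}) has a solution of the form (\ref{form}) with $\zeta_m\in\Omega_m$.
\end{theorem}

Saddle points are covered by the second theorem.

\begin{theorem}\label{t2}
Let $P_1,\dots,P_K$ be distinct non-degenerate critical points of $\|\bm B\|_F^2$. Then for all sufficiently small $\e>0$, problem (\ref{main}) has a solution of the form (\ref{form}) with $\zeta_m=P_m+O(\e)$.
\end{theorem}

\begin{remark}
In \cite{WZ}, Theorem \ref{t2} is stated for $p>\frac32$ and with $\zeta_m=P_m+o(1)$. Here every subcritical $p>1$ is allowed, which matters in particular for $N\ge10$, where no subcritical exponent exceeds $\frac32$. Maxima, minima and saddles may also be mixed, see Remark \ref{mixed}.
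\end{remark}

Like \cite{WZ}, we use the standard Lyapunov--Schmidt scheme of \cite{FW,CS}. The proof in \cite{WZ} freezes $\bm A$ at each peak, cancels the resulting error of order $\e$ with the corrector $\Psi_m$, and expands the new error up to $O(\e^4)$. The field $\bm B$ emerges at the end, after cancellations. Two changes make the argument short.

First, we take as the phase of a peak the line integral of $\bm A$ from its centre. The remaining potential depends only on $\bm B$ and is tangent to spheres, so its first order action on a radial function vanishes. The error is then $O(\e^2)$ with no corrector, the energy is given by an exact one-line formula, and $\Psi_m$ is just a Taylor coefficient of the phase. Second, we linearize along the exact tangent vectors of the family of approximate solutions. The reduced energy can then be estimated in $C^1$ without bounding any derivative of the remainder or of the inverse linearized operator. An elementary inequality, (\ref{hom}) below, makes this estimate valid for all $p$.

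The line-integral phase is the classical transversal (Poincar\'e) gauge, familiar from magnetic perturbation theory \cite{Ne}. Its constant-field version is used in \cite{BNV}, and it plays the role that normal coordinates play in the work of Micheletti and Pistoia \cite{MP} on concentration driven by scalar curvature. For saddle points we use Wa\.zewski's retraction argument \cite{Wa}. No result of \cite{WZ} is used.

Section \ref{s2} introduces the ansatz and computes its error and its energy. Section \ref{s3} solves the projected problem, Section \ref{s4} studies the reduced energy, and Section \ref{s5} proves the theorems.

\medskip
\noindent\textbf{Notations.}\\
1. $f(u)=|u|^{p-1}u$, and $f'(u)$ is its real differential on $\C=\R^2$.\\
2. $\langle u,v\rangle=\Re\int_{\R^N}u\bar v$. The same symbol denotes the corresponding duality pairing.\\
3. $\T=\R/2\pi\mathbb Z$.\\
4. The constants $C$, and those in $O(\cdot)$, are independent of small $\e$ and of the parameters $\bm\sigma,\bm\zeta$ below.

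\section{Ansatz}\label{s2}

We use two classical facts about $w$. First, $w\le C\E^{-|z|}$ by \cite{GNN}, and $|\partial^\mu w|\le C_\mu w$ for every multi-index $\mu$ by the Harnack inequality and interior estimates. Second, $w$ is non-degenerate \cite{Kw,We}: the real-linear operator $L_0=-\Delta+1-f'(w)$ on $H^1(\R^N,\C)$ satisfies
\begin{equation}\label{ker}
\ker L_0=\operatorname{span}_\R\{\I w,\partial_1w,\dots,\partial_Nw\}.
\end{equation}

Put $y=x/\e$ and $D=\I\nabla+\bm A(\e y)$. Let $H$ be the real Hilbert space $H^1(\R^N,\C)$ with $\|u\|^2=\int|Du|^2+|u|^2$. Since $\bm A$ is bounded, this norm is equivalent to the usual one, uniformly in $\e$. Problem (\ref{main}) becomes $E'(u)=D^2u+u-f(u)=0$, where
\[
E(u)=\frac12\|u\|^2-\frac1{p+1}\int_{\R^N}|u|^{p+1}
\]
is of class $C^2$ on $H$.

In the setting of Theorem \ref{t2} put $\Omega_m=\{P_m\}$. Fix $\delta>0$ such that the mutual distances of the $\Omega_m$ exceed $4\delta$. Our parameters are $\bm\sigma\in\T^K$ and $\bm\zeta=(\zeta_1,\dots,\zeta_K)$ with $\operatorname{dist}(\zeta_m,\Omega_m)<\delta$, and we write $\zeta_m'=\zeta_m/\e$. Take a smooth radial function $0\le\chi\le1$, supported in $\{|x|<\delta\}$ and equal to $1$ on $\{|x|\le\delta/2\}$. Set $w_\e(z)=\chi(\e z)w(z)$ and
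\[
\Phi(\zeta,x)=\int_0^1\bm A\big(\zeta+t(x-\zeta)\big)\cdot(x-\zeta)\dd t .
\]
The approximate solution is
\[
U=\sum_{m=1}^KU_m,\qquad U_m(y)=\E^{\I\theta_m(y)}w_\e(y-\zeta_m'),\qquad \theta_m(y)=\sigma_m+\e^{-1}\Phi(\e\zeta_m',\e y).
\]
The $U_m$ have disjoint supports, so they can be treated one at a time. When working with $U_m$ we write $z=y-\zeta_m'$; on its support $|\e z|\le\delta$.

Let $\partial_\alpha$, $1\le\alpha\le d=K(N+1)$, be the derivatives with respect to the real variables $\sigma_m$ and $\zeta'_{m,j}$ at fixed $y$. Put
\[
Z_\alpha=\partial_\alpha U,\qquad R=E'(U),\qquad \omega(y)=\sum_{m=1}^K\E^{-|y-\zeta_m'|/2}.
\]
Since $\Phi$ is smooth, each derivative of positive order of $\theta_m$ in $(\sigma_m,\zeta_m',y)$ is bounded for $|\e z|\le\delta$. Terms due to the cut-off live in $|z|\ge\delta/(2\e)$, where $w\le C\e^2\omega$. Together with $|\partial^\mu w|\le C_\mu w$, this gives
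\begin{equation}\label{Z}
|U|+|Z_\alpha|+|\partial_\gamma Z_\alpha|\le C\omega,\qquad |Z_\alpha|\le C|U|+C\e^2\omega .
\end{equation}

The next proposition contains the whole computation of the paper. Define
\[
G(\bm\zeta)=\sum_{m=1}^K\|\bm B(\zeta_m)\|_F^2,\qquad b=\frac18\int_{\R^N}z_1^2w^2\dd z>0 .
\]

\begin{proposition}\label{p21}
We have $|R|+|\partial_\alpha R|\le C\e^2\omega$. Moreover, $E(U)$ does not depend on $\bm\sigma$, and
\[
E(U)=e_\e+b\,\e^2G(\bm\zeta)+O(\e^3)\qquad\text{in $C^1$ with respect to }\bm\zeta,
\]
where the number $e_\e$ depends on neither $\bm\sigma$ nor $\bm\zeta$.
\end{proposition}

\begin{proof}
Fix $m$ and let $\bm a=\bm A(\e y)-\nabla\theta_m$, regarded as a function of $(\zeta_m,z)$. Then $D(\E^{\I\theta_m}v)=\E^{\I\theta_m}(\I\nabla+\bm a)v$ for every $v$. With the integrands evaluated at $\zeta_m+t\e z$,
\[
A_k(\e y)=\int_0^1\Big(A_k+t\e\sum_jz_j\partial_jA_k\Big)\dd t,\qquad
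\partial_{y_k}\theta_m=\int_0^1\Big(A_k+t\e\sum_jz_j\partial_kA_j\Big)\dd t ;
\]
the first integrand is the $t$-derivative of $tA_k(\zeta_m+t\e z)$. Subtracting, we get
\begin{equation}\label{a}
a_k=\e\sum_j\int_0^1t\,z_jB_{jk}(\zeta_m+t\e z)\dd t .
\end{equation}
As $\bm B$ is antisymmetric, it follows that
\[
\bm a\cdot z=0,\qquad \Div_z\bm a=\e^2\sum_{j,k}\int_0^1t^2z_j\,\partial_kB_{jk}(\zeta_m+t\e z)\dd t .
\]
Since $w_\e$ is radial, $\bm a\cdot\nabla w_\e=0$. Therefore
\[
E'(U_m)=\E^{\I\theta_m}\Big[\big(|\bm a|^2+\I\Div_z\bm a\big)w_\e+\big(-\Delta w_\e+w_\e-w_\e^p\big)\Big].
\]
The functions $|\bm a|^2$, $\Div_z\bm a$ and their first derivatives in $(\zeta_m,z)$ are $O(\e^2(1+|z|)^2)$ for $|\e z|\le\delta$. The last parenthesis vanishes for $|z|\le\delta/(2\e)$ and is $O(w)$ together with its gradient. Since $\partial/\partial\zeta'_{m,j}$ acts on the bracket as $\e\,\partial/\partial\zeta_{m,j}-\partial/\partial z_j$, the first claim follows.

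Because $w_\e$ is real, $|DU_m|^2=|\nabla w_\e|^2+|\bm a|^2w_\e^2$. Hence
\[
E(U_m)=\int_{\R^N}\Big(\frac{|\nabla w_\e|^2+w_\e^2}2-\frac{w_\e^{p+1}}{p+1}\Big)\dd z+\frac12\int_{\R^N}|\bm a|^2w_\e^2\dd z,
\]
and the first integral depends only on $\e$. By (\ref{a}), $a_k=\frac\e2\sum_jz_jB_{jk}(\zeta_m)+O(\e^2|z|^2)$, and this expansion may be differentiated in $\zeta_m$. Since $\int z_jz_lw^2=\delta_{jl}\int z_1^2w^2$, the last term equals $b\,\e^2\|\bm B(\zeta_m)\|_F^2+O(\e^3)$ in $C^1$. It remains to sum over $m$.
\end{proof}

We also check that $U$ has the required shape.

\begin{lemma}\label{l22}
Up to an error $O(\e^2)$ in $H^2\cap L^\infty$, the function $U(y)$ equals the sum in (\ref{form}), with $\sigma_m$ replaced by $\sigma_m-\bm A(\zeta_m)\cdot\zeta_m'$ modulo $2\pi$.
\end{lemma}

\begin{proof}
Write $\theta_m=\sigma_m+\bm A(\zeta_m)\cdot z+\vartheta(\e)$, where $\vartheta(\lambda)=\int_0^1[\bm A(\zeta_m+t\lambda z)-\bm A(\zeta_m)]\cdot z\dd t$. Taylor's formula in $\lambda$ gives, for $|\e z|\le\delta$,
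\[
\E^{\I\vartheta(\e)}=1+\frac{\I\e}2\sum_{j,k}\partial_jA_k(\zeta_m)z_jz_k+O\big(\e^2(1+|z|)^4\big),
\]
with the same bound for two $z$-derivatives of the remainder. Now multiply by $w_\e$. Replacing $w_\e$ by $w$ in the first two terms makes an exponentially small error.
\end{proof}

\section{The linear problem and the nonlinear problem}\label{s3}

For $c\in\R^d$ write $c\cdot Z=\sum_\alpha c_\alpha Z_\alpha$, and let $\langle Z,\phi\rangle=(\langle Z_\alpha,\phi\rangle)_\alpha\in\R^d$. In this section we solve
\begin{equation}\label{proj}
E'(U+\phi)=c\cdot Z,\qquad\langle Z,\phi\rangle=0
\end{equation}
for $(\phi,c)\in H\times\R^d$. Let $L=E''(U)=D^2+1-f'(U)$, which is symmetric for $\langle\cdot,\cdot\rangle$, and define
\[
\mathcal L:H\times\R^d\to H^*\times\R^d,\qquad\mathcal L(\phi,c)=\big(L\phi-c\cdot Z,\ \langle Z,\phi\rangle\big).
\]

\begin{proposition}\label{p31}
For small $\e$, the operator $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C$.
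\end{proposition}

\begin{proof}
Since $U$ has compact support, $\mathcal L$ is a compact perturbation of the isomorphism $(\phi,c)\mapsto(D^2\phi+\phi,c)$. So it is enough to prove $\|\phi\|+|c|\le C\|\mathcal L(\phi,c)\|$. Suppose instead that, along a sequence of parameters with $\e\to0$,
\[
\|\phi_n\|+|c_n|=1,\qquad\mathcal L(\phi_n,c_n)\to0 .
\]

Fix $m$. Along a subsequence, $\sigma_m\to\sigma^*$, $\zeta_m\to\zeta^*$, and the $N+1$ components of $c_n$ belonging to the $m$-th peak tend to $c_0^*,\dots,c_N^*$. With $g(z)=\E^{\I\sigma^*+\I\bm A(\zeta^*)\cdot z}$, we may also assume $\phi_n(\zeta_m'+\cdot)\rightharpoonup gv$ weakly in $H^1$, for some $v\in H^1$. Note that $\Phi(\zeta,\zeta)=0$ and $\nabla_x\Phi(\zeta,\zeta)=\bm A(\zeta)=-\nabla_\zeta\Phi(\zeta,\zeta)$. Thus, as functions of $z$, locally uniformly and in $L^2$,
\[
U_m\to gw,\qquad\partial_{\sigma_m}U\to gY_0,\qquad\partial_{\zeta'_{m,j}}U\to gY_j,
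\]
where $Y_0=\I w$ and $Y_j=-\partial_jw-\I A_j(\zeta^*)w$. By (\ref{ker}), $Y_0,\dots,Y_N$ is a basis of $\ker L_0$. The supports of the other peaks move off to infinity, and $(\I\nabla+\bm A(\zeta^*))(gv)=\I g\nabla v$. Passing to the limit, we obtain
\[
L_0v=\sum_{j=0}^Nc_j^*Y_j,\qquad\langle Y_j,v\rangle=0\quad(0\le j\le N).
\]
The range of the symmetric operator $L_0$ is orthogonal to its kernel, so all $c_j^*$ vanish. Then $v$ belongs to $\ker L_0$ and is orthogonal to it, so $v=0$.

This holds for each $m$. Hence $c_n\to0$, and so $L\phi_n\to0$ in $H^*$. By Rellich's theorem and the decay of $w$, also $\int|U|^{p-1}|\phi_n|^2\to0$. Therefore $\|\phi_n\|^2=\langle L\phi_n,\phi_n\rangle+\langle f'(U)\phi_n,\phi_n\rangle\to0$, a contradiction.
\end{proof}

Set $\mathcal N(\phi)=f(U+\phi)-f(U)-f'(U)\phi$, so that
\begin{equation}\label{split}
E'(U+\phi)=R+L\phi-\mathcal N(\phi).
\end{equation}

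\begin{proposition}\label{p32}
For small $\e$, problem (\ref{proj}) has a solution $(\phi,c)$ which is a $C^1$ function of $(\bm\sigma,\bm\zeta)$ and satisfies $\|\phi\|+|c|\le C\e^2$.
\end{proposition}

\begin{proof}
By (\ref{split}), we seek a fixed point of $\mathcal T(\phi,c)=\mathcal L^{-1}(\mathcal N(\phi)-R,0)$. Let $\beta=\min\{p-1,1\}$. Since $U$ is bounded, $|f'(U+\phi)-f'(U)|\le C(|\phi|^\beta+|\phi|^{p-1})$. The H\"older and Sobolev inequalities then give $\|\mathcal N'(\phi)\|_{H\to H^*}\le C\|\phi\|^\beta$ for $\|\phi\|\le1$. Thus $\|\mathcal T'\|\le\frac12$ on a ball about $0$ whose radius is independent of $\e$, while $\|\mathcal T(0)\|\le C\e^2$ by Proposition \ref{p21}. So $\mathcal T$ has a unique fixed point in this ball, of norm at most $2C\e^2$.

The equations (\ref{proj}) are $C^1$ in all variables. Their differential in $(\phi,c)$ at the fixed point is $\mathcal L(\mathrm{Id}-\mathcal T')$, which is invertible. The implicit function theorem and uniqueness give the $C^1$ dependence.
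\end{proof}

The following routine bootstrap is needed only for the norm of the remainder in (\ref{form}).

\begin{lemma}\label{l33}
We have $\|\phi\|_{L^\infty}+\|\phi\|_{H^2}\le C\e^2$.
\end{lemma}

\begin{proof}
The function $h=D^2\phi+\phi=f(U+\phi)-f(U)-R+c\cdot Z$ satisfies $|h|\le C(|\phi|+|\phi|^p+\e^2\omega)$. Kato's inequality \cite{Ka} gives $(1-\Delta)|\phi|\le|h|$ in distributions. Hence $|\phi|\le\Gamma*|h|$, where $\Gamma>0$ is the kernel of $(1-\Delta)^{-1}$. By Young's inequality, convolution with $\Gamma$ maps $L^s$ to $L^r$ whenever $0\le\frac1s-\frac1r<\frac2N$. So a bound $\|\phi\|_{L^q}\le C\e^2$ with $q\ge p+1$ implies $\|\phi\|_{L^r}\le C\e^2$ as soon as
\[
0\le\frac1q-\frac1r<\frac2N-\frac{p-1}{p+1}.
\]
The right side is positive because $p$ is subcritical. Starting from $q=p+1$, we reach $r=\infty$ in finitely many steps. Then $\|h\|_{L^2}\le C\e^2$, and since $\bm A\in W^{1,\infty}$, we get $\|\Delta\phi\|_{L^2}\le\|h\|_{L^2}+C\|\phi\|\le C\e^2$.
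\end{proof}

\section{Variational reduction}\label{s4}

With $\phi$ from Proposition \ref{p32}, define the $C^1$ function $F(\bm\sigma,\bm\zeta)=E(U+\phi)$. Differentiating $\langle Z,\phi\rangle=0$ and using (\ref{Z}), we find
\[
\langle c\cdot Z,\partial_\alpha\phi\rangle=-\langle c\cdot\partial_\alpha Z,\phi\rangle=O(\e^2|c|).
\]
Consequently,
\begin{equation}\label{dF}
\partial_\alpha F=\langle c\cdot Z,Z_\alpha+\partial_\alpha\phi\rangle=\langle c\cdot Z,Z_\alpha\rangle+O(\e^2|c|).
\end{equation}

\begin{proposition}\label{p41}
Let $\e$ be small and let $(\bm\sigma,\bm\zeta)$ be a critical point of $F$. Then $u_\e(x)=(U+\phi)(x/\e)$ is a solution of (\ref{main}) of the form (\ref{form}).
\end{proposition}

\begin{proof}
Multiplying (\ref{dF}) by $c_\alpha$ and summing gives $\|c\cdot Z\|_{L^2}^2\le C\e^2|c|^2$. On the other hand, Proposition \ref{p31} applied to $(0,c)$ gives $|c|\le C\|c\cdot Z\|_{L^2}$. Hence $c=0$, that is, $E'(U+\phi)=0$. The form (\ref{form}) follows from Lemmas \ref{l22} and \ref{l33}.
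\end{proof}

The function $G_\e=(F-e_\e)/(b\,\e^2)$ has the same critical points as $F$, and it is close to $G$.

\begin{proposition}\label{p42}
We have $|G_\e-G|+|\nabla_{\bm\zeta}G_\e-\nabla G|\le C\e$.
\end{proposition}

\begin{proof}
Since $\nabla_{\zeta_m}=\e^{-1}\nabla_{\zeta_m'}$, Proposition \ref{p21} reduces the claim to
\[
F=E(U)+O(\e^4),\qquad\partial_\alpha F=\partial_\alpha E(U)+O(\e^4).
\]
By (\ref{split}), $\|E'(U+t\phi)\|_{H^*}\le C\e^2$ for $0\le t\le1$, which gives the first estimate. For the second, (\ref{dF}), (\ref{proj}) and (\ref{split}) give
\[
\partial_\alpha F=\langle R,Z_\alpha\rangle+\langle LZ_\alpha,\phi\rangle-\langle\mathcal N(\phi),Z_\alpha\rangle+O(\e^4).
\]
The first term is exactly $\partial_\alpha E(U)$. Differentiating $R=E'(U)$ shows that $LZ_\alpha=\partial_\alpha R$, so the second term is $O(\e^4)$ by Proposition \ref{p21}. For the third we use
\begin{equation}\label{hom}
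|u|\,\big|f(u+v)-f(u)-f'(u)v\big|\le C\big(|u|^{p-1}|v|^2+|v|^{p+1}\big),\qquad u,v\in\C .
\end{equation}
Both sides are homogeneous of degree $p+1$, so it suffices to check this for $|u|=1$. If $|v|\le\frac12$ it is Taylor's formula, as $f$ is smooth away from $0$. If $|v|\ge\frac12$ the left side is at most $C|v|^{p+1}$. Now (\ref{Z}), (\ref{hom}) and $|\mathcal N(\phi)|\le C(|\phi|+|\phi|^p)$ yield
\[
|\langle\mathcal N(\phi),Z_\alpha\rangle|\le C\int_{\R^N}\big(|\phi|^2+|\phi|^{p+1}\big)+C\e^2\int_{\R^N}\omega\big(|\phi|+|\phi|^p\big)\le C\e^4 .\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{s5}

By Proposition \ref{p41}, we only have to find a suitably located critical point of $G_\e$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\bm\Omega=\Omega_1\times\dots\times\Omega_K$. In the first case of (\ref{ext}) we have $\max_{\bm\Omega}G>\max_{\partial\bm\Omega}G$. By Proposition \ref{p42}, for small $\e$ the maximum of $G_\e$ on the compact set $\T^K\times\bm\Omega$ is attained at an interior point, which is a critical point. In the second case take the minimum.
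\end{proof}

At a saddle point one cannot simply select a critical $\bm\sigma$ for each $\bm\zeta$, since the selection need not be continuous. We therefore treat both variables together.

\begin{proof}[Proof of Theorem \ref{t2}]
The point $(P_1,\dots,P_K)$ is a non-degenerate critical point of $G$. Choose affine coordinates $(s,t)\in\R^k\times\R^{NK-k}$ centred there, in which the Hessian of $G$ is $\operatorname{diag}(\mathrm{Id},-\mathrm{Id})$. By Proposition \ref{p42},
\[
(\nabla_sG_\e,\nabla_tG_\e)=(s,-t)+O(\e+|s|^2+|t|^2).
\]
Let $r=\Lambda\e$ with $\Lambda$ large and fixed, and let $M=\T^K\times\{|s|\le r\}\times\{|t|\le r\}$. For small $\e$, the vector field $X=(X_\sigma,X_s,X_t)=\nabla G_\e$ satisfies on $M$
\begin{equation}\label{block}
s\cdot X_s>0\ \text{ where }|s|=r,\qquad t\cdot X_t<0\ \text{ where }|t|=r .
\end{equation}

Suppose that $G_\e$ has no critical point in $M$. Approximating $\nabla G_\e$ uniformly on $M$, we find a smooth compactly supported vector field $X$ on $\T^K\times\R^{NK}$ which satisfies (\ref{block}) and $X\cdot\nabla G_\e\ge\eta>0$ on $M$. For $|s_0|\le r$, follow the orbit of $X$ starting at $(0,s_0,0)$. While it stays in $M$, the bounded function $G_\e$ increases at rate at least $\eta$. So the orbit meets $\partial M$ at a first time $\tau(s_0)\in[0,\infty)$. By the second inequality in (\ref{block}), $|t|<r$ at that time. If $k=0$, this is already a contradiction.

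If $k\geq1$, then $|s|=r$ at time $\tau(s_0)$, and by the first inequality in (\ref{block}) the orbit leaves $M$ transversally. Hence $\tau$ is continuous, and it vanishes for $|s_0|=r$. The map sending $s_0$ to the $s$-component of the exit point is thus a retraction of the ball $\{|s|\le r\}$ onto its boundary, contradicting Brouwer's theorem. So $G_\e$ has a critical point in $M$, and there $\zeta_m=P_m+O(\e)$.
\end{proof}

\begin{remark}\label{mixed}
The last argument allows each peak, independently of the others, to be of maximum type, of minimum type or non-degenerate. For an extremum, Sard's theorem gives a regular value $\ell$ of $\|\bm B\|_F^2$ strictly between its extreme values on $\Omega_m$ and on $\partial\Omega_m$. Use the compact smooth domain $\Omega_m\cap\{\|\bm B\|_F^2\ge\ell\}$ for a maximum, and $\Omega_m\cap\{\|\bm B\|_F^2\le\ell\}$ for a minimum. For a non-degenerate point use two balls as above, of small fixed radius. Replace $\{|s|\le r\}$ by the product $S$ of the factors on whose boundary the gradient points outwards, and $\{|t|\le r\}$ by the product of the other factors. Start the orbits with a fixed interior value of $t$. The exit map would retract $S$ onto $\partial S$, which is impossible for a compact subset of a Euclidean space with non-empty interior.
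\end{remark}

\end{document}
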